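# Computing a sum of Gaussian sources over a cascade: the exact sum rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder describes a Gaussian source to a relay that observes a second Gaussian source. The relay then describes their sum to a decoder. For independent sources, we determine the minimum sum rate for all variances and distortions, closing a gap left by Cuff, Su and El Gamal. We also determine the distortion–rate function whenever the second link is at least as fast as the first. The known schemes are not always optimal, even for equal variances. The converse rests on a new sharp entropy inequality, which also gives the exact distortion on trees at high rates. Finally, we solve the Gaussian cascade with side information at the relay only.

## 1. Problem and results

Logarithms are natural. For random vectors in $\mathbb R^n$, write $\langle U,V\rangle=\frac1n\mathbb E[U\cdot V]$ and $\|U\|^2=\langle U,U\rangle$.

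Let $X\sim N(0,I_n)$ and $Y\sim N(0,\eta I_n)$ be independent, with $\eta>0$. Scaling reduces any pair of variances to this case.

- The encoder sends the relay a function $M$ of $X$, taking at most $e^{nR_1}$ values.
- The relay sends the decoder a function $J$ of $(M,Y)$, taking at most $e^{nR_2}$ values.
- The decoder outputs a function $Z$ of $J$. The distortion is $\|X+Y-Z\|^2$.

A rate–distortion triple is *achievable* if it is a limit of triples of such codes. Let $D(R_1,R_2)$ be the least achievable distortion, and let $D_\Sigma(R)=\min_{R_1+R_2=R}D(R_1,R_2)$.

### Previous work

Cuff, Su and El Gamal [1] posed this problem, allowing correlated sources. In their schemes the relay either forwards $M$ or recompresses its estimate of the sum. For $\eta\ge1$ they obtain

$$D_\Sigma(R)\le D_{\rm rec}(R):=\begin{cases}1+\eta e^{-2R},&e^{2R}\le1+\eta,\\ 2\sqrt{1+\eta}\,e^{-R}-e^{-2R},&e^{2R}\ge1+\eta,\end{cases}$$

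and show that the corresponding sum rate is within one bit of optimal. Yang, Grover and Kar [2] reduced the gap to $O(\sqrt D)$ as $D\to0$, on any tree. To my knowledge these are the best previous results.

Permuter and Weissman [3] solved the cascade in which the encoder also sees $Y$. Their idea is that the encoder chooses the relay's outgoing codeword, which the relay only decodes and passes on. They evaluate the resulting region by reducing it to Gaussian laws.

Our encoder does not see $Y$, but it can still choose part of the outgoing message, namely the coordinate system in which the relay quantizes. The reduction to Gaussian laws needs a new tool. The maximum-entropy argument of [3] bounds entropies from above, whereas we need a lower bound. Theorem 5 supplies it.

### New results

A *profile* is a finitely supported law of a pair $(p,d)\in[0,\infty)\times(0,\infty)$ with $\mathbb E(p+d)\le1$. For a profile put

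$$A=\mathbb E\log\frac1d,\qquad B=\mathbb E\log\frac{p+\eta}{p+d}.$$

The infima below are over profiles. Five atoms suffice, by Carathéodory's theorem.

**Theorem 1 (sum rate).** For all $\eta>0$ and $R\ge0$,

$$D_\Sigma(R)=\begin{cases}e^{-R}+\eta,&e^{-R}\ge2\eta,\\ \inf\{\mathbb Ed+e^{A+B-2R}\},&e^{-R}<2\eta.\end{cases}$$

If $\eta\ge\sqrt2$, then $D_\Sigma=D_{\rm rec}$. If $1\le\eta<\sqrt2$, then $D_\Sigma(R)<D_{\rm rec}(R)$ at $e^{2R}=1+\eta$.

For example, take $\eta=1$ and $e^{2R}=2.4$. The atoms $(0,0.93)$ and $(1,0.7)$, with weights $10/11$ and $1/11$, give distortion about $1.4075$, while $D_{\rm rec}\approx1.4091$. Since $D_{\rm rec}$ is convex, time sharing between its points does not give this gain.

**Theorem 2 (rate pairs).** If $R_1>0$ and $R_2\ge\min\{R_1,\ \frac12\log(1+(1-e^{-2R_1})/\eta)\}$, then

$$D(R_1,R_2)=\inf\{\mathbb Ed+e^{B-2R_2}:A\le2R_1\}.$$

Next consider a finite rooted tree. Each non-root node $v$ observes an independent $Y_v\sim N(0,\eta_vI_n)$, with $\eta_v>0$. After hearing from its children, it sends its parent one message of rate $R_v>0$. The root estimates $\sum_vY_v$. Write $c\to v$ if $c$ is a child of $v$, and $a\succ v$ if $a$ is a proper non-root ancestor of $v$. Define

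$$V_v=\eta_v+\sum_{c\to v}(V_c-d_c),\qquad d_v=e^{-2R_v}V_v,\qquad g_v=\prod_{a\succ v}(1-e^{-2R_a}).$$

**Theorem 3 (trees).** The least achievable distortion is exactly $\sum_vd_v$, provided that every non-root node $u$ satisfies

$$\sum_{c\to u}\Big(d_c+\frac1{g_c}\sum_{a\succ c}g_ad_a\Big)\le\eta_u.\tag{1}$$

This holds whenever all rates are sufficiently large.

The last result concerns the one Gaussian case listed as unsolved in [3, Table I].

**Theorem 4 (side information at the relay only).** In the cascade, let the pairs $(X_i,Y_i)$ instead be i.i.d. centered Gaussian, with unit variances and correlation $\rho\in(-1,1)$. The relay and the decoder can estimate $X$ with distortions $D_1$ and $D_2$ if and only if

$$D_1\ge(1-\rho^2)e^{-2R_1},\qquad D_2\ge\max\{e^{-2R_2},\ e^{-2R_1}(1-\rho^2+\rho^2e^{-2R_2})\}.$$

I do not determine $D(R_1,R_2)$ for all rate pairs outside Theorem 2. Sums of correlated sources and interactive protocols are not treated.

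## 2. Notation and quoted results

Let $\gamma_s$ be the density of $N(0,sI_n)$. Let $G$ denote a standard Gaussian vector independent of everything else. Put

$$L(U|M)=\tfrac2nh(U|M)-\log(2\pi e),\qquad K_s(U|M)=\frac{\|U\|^2}s-1-L(U|M)+\log s.$$

Thus $K_s(U|M)$ is $2/n$ times the average relative entropy of the law of $U$ given $M$ with respect to $\gamma_s$. The unconditional versions are $L(U)$ and $K_s(U)$.

We use three published results.

**(BE)** (Bakry–Émery; see [6].) If a smooth density $e^{-V}$ has $\nabla^2V\succeq I/s$, then $\operatorname{Var}g\le s\,\mathbb E|\nabla g|^2$ under it, for all smooth $g$.

**(FIL)** (Fathi–Indrei–Ledoux [4, Theorem 1].) Let $\nu=f\gamma_1$ be a centered probability measure. Suppose $(1-\tau)\operatorname{Var}_\nu g\le\mathbb E_\nu|\nabla g|^2$ for all smooth $g$, where $0<\tau<1$. Then

$$\mathbb E_\nu\log f\le\frac c2\,\mathbb E_\nu|\nabla\log f|^2,\qquad c=\frac{\tau+(1-\tau)\log(1-\tau)}{\tau^2}>0.\tag{2}$$

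**(C)** (Courtade [5, Theorem 2].) Let $N$ be Gaussian and independent of $(U,M)$. Suppose $U\to U+N\to J$ is a Markov chain given $M$. Then

$$e^{L(U+N|M)-\frac2nI(U;J|M)}\ge e^{L(U|M)-\frac2nI(U+N;J|M)}+e^{L(N)}.$$

## 3. A sharp entropy inequality

In this section $X$ is any square-integrable random vector and $M$ is any finite-valued random variable. Put $\hat X=\mathbb E[X|M]$, $W=X-\hat X$ and $\phi(z)=z-1-\log z$.

**Theorem 5.** Let $P,d,\lambda,t>0$, and define $s$ by $\frac{1+\lambda}s=\frac1{P+d}+\frac\lambda d$. The inequality

$$K_{P+t}(\hat X+\sqrt t\,G)\le K_{P+d}(X)+\lambda K_d(W|M)\tag{3}$$

holds for all $n$ and all $(M,X)$ if and only if

$$\phi\Big(\frac t{P+t}\Big)\le\beta:=\phi\Big(\frac s{P+d}\Big)+\lambda\phi\Big(\frac sd\Big).\tag{4}$$

In particular, it holds for $t=d(1+1/\lambda)$.

*Proof.* Taking $M$ constant and $X\sim\gamma_s$ shows that (4) is necessary. The last claim holds because that choice of $t$ gives $t/(P+t)=s/(P+d)$.

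The left side of (4) decreases from $\infty$ to $0$ as $t$ grows. The left side of (3) is nonincreasing in $t$, by data processing. We may therefore assume equality in (4).

The plan is to minimize the right side of (3) and then let $\lambda\to\infty$ with $P$ and $\beta$ fixed. As in Herbst's argument (see [6]), a logarithmic Sobolev inequality controls the derivative.

Set

$$\mu=1+\lambda,\qquad x=\frac P{P+d},\qquad\tau=\frac x\mu,\qquad w=\frac{\|\hat X\|^2}P.$$

Then $d=s(1-\tau)$ and

$$\beta=\mu\log(1-x/\mu)-\log(1-x).\tag{5}$$

Expanding the definitions gives

$$K_{P+d}(X)+\lambda K_d(W|M)=\beta+wx+\mu K_s(W|M)-\tfrac2nI(M;X),\tag{6}$$

$$K_{P+t}(\hat X+\sqrt tG)=\beta+\frac{wP}{P+t}-\tfrac2nI(M;\hat X+\sqrt tG).\tag{7}$$

Fix the probabilities $\pi_m>0$ of $M$ and the means $a_m=\mathbb E[X|M=m]$. Let $\Phi$ be the infimum of (6) over all joint laws with these probabilities and means. It suffices to show that $\Phi$ is at least (7).

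**Step 1: a strongly log-concave minimizer.** Let $q=\lambda/\mu$. For $b_m\in\mathbb R$ and $u_m\in\mathbb R^n$ define

$$\Lambda(z)=\sum_m\pi_me^{b_m+u_m\cdot z},\qquad\Psi=\frac1q\int\gamma_s\Lambda^q-\sum_m\pi_m(b_m+u_m\cdot a_m).$$

Put $r_m=b_m+qs|u_m|^2/2$. Concavity of the $q$th power gives

$$\Psi\ge\sum_m\pi_m\Big(\frac{e^{qr_m}}q-r_m+\frac{qs}2|u_m|^2-u_m\cdot a_m\Big).$$

So the smooth function $\Psi$ is coercive and attains its minimum. The first-order conditions there say that

$$f_m(z)=\gamma_s(z)\Lambda(z)^{-1/\mu}e^{b_m+u_m\cdot z}$$

is a probability density with mean $a_m$. The mixture $f=\sum_m\pi_mf_m$ equals $\gamma_s\Lambda^q$, and hence

$$\log f+\lambda\log f_m=\mu\log\gamma_s+\lambda(b_m+u_m\cdot z).\tag{8}$$

For every admissible law, Gibbs' inequality and (8) give

$$h(X)+\lambda h(X|M)\le-\mathbb E[\log f(X)+\lambda\log f_M(X)]=\frac\mu{2s}\mathbb E|X|^2+\text{const}.$$

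Equality holds for the conditional densities $f_m$, so they minimize (6). Since $\log\Lambda$ is convex, $-\nabla^2\log f_m\succeq I/s$.

Steps 2 and 3 concern this minimizer. Write $\|W\|^2=s(1-\delta)$.

**Step 2: its Fisher information.** Let $\sigma=\nabla\log f_M(X)$ and $\bar\sigma=\nabla\log f(X)=\mathbb E[\sigma|X]$. The densities have Gaussian tails and $\nabla\log\Lambda$ is bounded. Integration by parts therefore gives

$$\mathbb E[\sigma|M]=0,\qquad\langle\sigma,W\rangle=\langle\bar\sigma,X\rangle=-1.$$

Differentiating (8) shows that

$$\zeta:=\bar\sigma+\lambda\sigma+\frac\mu sW$$

is a function of $M$. Hence $\zeta=\mathbb E[\bar\sigma|M]$. Taking inner products with $\sigma$, $W$ and $\bar\sigma$ in turn yields

$$\|\bar\sigma\|^2+\lambda\|\sigma\|^2=\frac\mu s,\qquad\langle\bar\sigma,W\rangle=\mu\delta-1,\qquad\|\zeta\|^2=\mu\|\bar\sigma\|^2+\frac\mu s(\mu\delta-1).$$

Consequently,

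$$\lambda(s\|\sigma\|^2-1)=\mu\delta-\frac s\mu\|\zeta\|^2,\qquad\langle\zeta,\hat X\rangle=-\mu\delta.$$

Expanding $\|\zeta+\hat X/(P+d)\|^2\ge0$ gives $\|\zeta\|^2\ge\mu(2\delta-\tau w)/(P+d)$. Using $\mu(1-\tau)=\lambda+1-x$, we obtain

$$(1-\tau)(s\|\sigma\|^2-1)\le\delta-\frac{1-x}\lambda(\delta-\tau w).\tag{9}$$

**Step 3: its entropy.** Given $M=m$, the vector $W/\sqrt d$ is centered. By (BE), it satisfies the hypothesis of (FIL). Averaging (2) over $m$ gives

$$K_d(W|M)\le c\Big(d\|\sigma\|^2-2+\frac{\|W\|^2}d\Big)=c\Big((1-\tau)(s\|\sigma\|^2-1)+\frac{\tau^2-\delta}{1-\tau}\Big).$$

From the definitions,

$$K_d(W|M)=K_s(W|M)+\frac{c\tau^2-\delta\tau}{1-\tau}.$$

Put $\kappa=c(1-x)/\lambda$. Combining these two displays with (9) gives

$$K_s(W|M)\le\frac{(1-c)\tau}{1-\tau}\,\delta-\kappa(\delta-\tau w).\tag{10}$$

**Step 4: monotonicity.** Now vary $\mu$, keeping $P,\beta,\pi_m,a_m$ fixed. The right side of (5) increases from $0$ to $\infty$ on $0<x<1$, with positive derivative. So (5) defines a smooth function $x(\mu)$, and $s=P(1-x)/(x(1-\tau))$.

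Differentiating (5) gives

$$\frac{c\tau^2}{1-\tau}+\frac{\lambda\tau\,x'}{(1-x)(1-\tau)}=0,\qquad\text{so}\qquad x'=-\kappa\tau.$$

Since $\mu\tau'=x'-\tau$, it follows that

$$\frac{\mu s'}s=\frac\kappa{1-x}-\frac{(\kappa+1)\tau}{1-\tau}=\kappa-\frac{(1-c)\tau}{1-\tau}.$$

Hold the minimizing law at a given $\mu$ fixed and differentiate (6). The derivative is

$$wx'+K_s(W|M)+\frac{\mu s'}s\,\delta,$$

which is at most $0$ by (10). Thus the upper right Dini derivative of $\Phi$ is everywhere nonpositive.

Also, $\Phi-\beta-wx-\mu\log s$ is an infimum of affine functions of $(\mu,\mu/s)$, and this infimum is finite on the open positive quadrant. So $\Phi$ is continuous. Therefore $\Phi$ is nonincreasing in $\mu$.

**Step 5: the limit.** As $\mu\to\infty$, equation (5) and equality in (4) give $x\to P/(P+t)$ and $s\to t$. Comparing the minimizer with $\hat X+\sqrt sG$ shows that

$$\mu K_s(W|M)\le\tfrac2nH(M).$$

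By Pinsker's inequality, the minimizing law converges in total variation to the law of $(M,\hat X+\sqrt tG)$.

The mutual informations converge as well. Indeed, if $\Pr(X\ne X')\le\varepsilon\le\frac12$ and $M$ takes $k$ values, then $|I(M;X)-I(M;X')|\le h_2(\varepsilon)+\varepsilon\log k$, where $h_2$ is binary entropy.

Since $K_s\ge0$, the limit of $\Phi$ is at least (7). By Step 4, so is its initial value. ∎

## 4. The converse for the cascade

For $\lambda,\alpha>0$ and $p\ge0$ define

$$\Gamma(p)=\max_{d>0}\,[\log(p+d)+\lambda\log d-\alpha d],\qquad\psi(p)=\Gamma(p)-\log(p+\eta).$$

The maximizer $d=d(p)$ solves $1/(p+d)+\lambda/d=\alpha$. It decreases from $(1+\lambda)/\alpha$ to $\lambda/\alpha$. Differentiation gives

$$\Gamma'(p)=\frac1{p+d},\qquad\psi''(p)=\frac1{(p+\eta)^2}-\frac1{(p+d)^2+d^2/\lambda}.\tag{11}$$

The function $\psi$ is continuous and has a finite limit $\psi(\infty)$. Let $\bar\psi$ be its least concave majorant on $[0,\infty)$.

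**Lemma 6.** For a code, let $S=\hat X+Y$, $p_0=\|\hat X\|^2$ and $Q=L(X)+\lambda L(X|M)-\alpha\|W\|^2$. Then $Q-L(S)\le\bar\psi(p_0)$.

*Proof.* If $p_0=0$, this follows from the Gaussian maximum-entropy bound. Assume $p_0>0$.

Let $\ell_{P,t}$ be the tangent line at $P>0$ to $p\mapsto\Gamma(p)-\log(p+t)$. With $d=d(P)$, we have

$$\beta=\Gamma(P)-P\Gamma'(P)-\Gamma(0),$$

and the right side of (3) equals $\Gamma(P)+(p_0-P)\Gamma'(P)-Q$. Theorem 5 therefore reads

$$\ell_{P,t}(0)\ge\Gamma(0)-\log t\quad\Longrightarrow\quad Q-L(\hat X+\sqrt tG)\le\ell_{P,t}(p_0).\tag{12}$$

Let $\ell$ be a supporting line of $\bar\psi$ at $p_0$. If $\ell$ touches $\psi$ at some $P>0$, then $\ell=\ell_{P,\eta}$ and $\ell(0)\ge\psi(0)$. In that case (12) proves the lemma.

Otherwise $\ell$ is constant. Its slope is nonnegative because $\psi$ is bounded. If the slope were positive, then $\ell(p)-\varepsilon(p-p_0/2)$ would still majorize $\psi$ for small $\varepsilon>0$, contradicting $\ell(p_0)=\bar\psi(p_0)$. Hence $\bar\psi(p_0)\ge\max\{\psi(0),\psi(\infty)\}$.

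Take $t>\eta\max\{1,e^{\psi(0)-\psi(\infty)}\}$. As $P\to\infty$, $\ell_{P,t}$ tends pointwise to $\psi(\infty)$, which exceeds $\Gamma(0)-\log t$. So (12) and data processing give

$$Q\le L(\hat X+\sqrt tG)+\psi(\infty)\le L(S)+\log(t/\eta)+\psi(\infty).$$

Let $t$ decrease to its lower bound. ∎

**Proposition 7.** For any code with rates $R_1,R_2$ and distortion $D$, and any $\varepsilon>0$, some profile satisfies

$$A\le2R_1+\varepsilon,\qquad\mathbb Ed+e^{B-2R_2}\le D+\varepsilon.$$

*Proof.* Let $\mathcal C$ be the closure of

$$\operatorname{conv}\Big\{\Big(p,\ d,\ \log\frac1d,\ \log\frac{p+\eta}{p+d}\Big):p\ge0,\ d>0\Big\}+\mathbb R_+^4.$$

We claim that $\mathcal C$ contains

$$v=\big(\|\hat X\|^2,\ \|W\|^2,\ -L(X|M),\ L(S)-L(X)\big).$$

If not, some vector $\omega\ge0$ satisfies $\omega\cdot v<\inf_{z\in\mathcal C}\omega\cdot z$. The sum of the coordinates is bounded below on $\mathcal C$, since at each generator it is at least $p+d-2\log(p+d)+\log\eta$. We may thus add a small positive constant to every coordinate of $\omega$, and then normalize to $\omega=(k,\alpha,\lambda,1)$. The separation now says

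$$Q-L(S)-kp_0>\sup_{p\ge0}[\psi(p)-kp],$$

which contradicts Lemma 6.

Here $v_1+v_2=1$, $v_3=\frac2nH(M)\le2R_1$ and $v_4=L(S)$. As in [2], orthogonality and the maximum-entropy bound give

$$D=\|W\|^2+\|S-Z\|^2\ge v_2+e^{L(S|J)}\ge v_2+e^{v_4-2R_2}.$$

Since $v\in\mathcal C$, there is a finitely supported law whose four means exceed the coordinates of $v$ by at most $\varepsilon'$. Dividing all its atoms by $1+2\varepsilon'$ makes it a profile, and increases $A$ and $B$ by at most $2\varepsilon'$. Take $\varepsilon'$ small. ∎

## 5. The coding scheme

We use standard random spherical quantizers [7]. Limits in this section are in probability.

Let $\xi\in\mathbb R^m$ satisfy $|\xi|^2/m\to a$, and let $0<b\le a$. An *$(a,b)$-quantizer* has $\lceil(a/b)^{m/2}\rceil$ independent codewords, uniform on the sphere of radius $\sqrt{m(a-b)}$. It outputs the codeword $q$ nearest to $\xi$. Its rate tends to $\frac12\log(a/b)$.

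A spherical cap with cosine $r\in(0,1)$ has measure $(1-r^2)^{m/2}e^{o(m)}$. Hence $q\cdot\xi/m\to a-b$. By symmetry, the component of $q$ orthogonal to $\xi$ has uniformly random direction. Therefore

$$\frac{|\xi-q|^2}m\to b,\qquad\frac{q\cdot(\xi-q)}m\to0,\qquad\frac{\chi\cdot(\xi-q)-(b/a)\,\chi\cdot\xi}m\to0,\tag{13}$$

whenever $(\xi,\chi)$ is independent of the codebook and $|\chi|^2/m$ is bounded in probability.

**Proposition 8.** For every profile and every $0<\theta\le\eta$, the following triple is achievable:

$$R_1=\frac A2,\qquad R_2=\frac{B-\log\theta}2,\qquad D=\mathbb Ed+\theta.$$

*Proof.* Let the atoms be $(p_i,d_i)$, with weights $w_i>0$. Put $v_i=p_i+d_i$ and $\bar v=\sum_iw_iv_i\le1$. Split the coordinates into blocks of sizes $n_i=nw_i+O(1)$. All codebooks are drawn independently. The encoder performs three steps and sends all the resulting indices.

1. It applies a $(1,\bar v)$-quantizer to $X$, obtaining $q_0$.
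2. It selects an orthogonal matrix $O$ from a codebook so that the blocks $\xi_i$ of $O(X-q_0)$ satisfy $|\xi_i|^2/n_i\to v_i$.
3. It applies a $(v_i,d_i)$-quantizer to each $\xi_i$, obtaining $q_i$.

To see the cost of step 2, note that a Haar matrix distributes the energy among the blocks according to the Dirichlet law with parameters $n_i/2$. By Stirling's formula, its density at $(e_i)$ is

$$\exp\Big(-\frac n2\sum_iw_i\log\frac{w_i}{e_i}+o(n)\Big),$$

locally uniformly in the open simplex. The target is $e_i=w_iv_i/\bar v$. So it suffices to take the best matrix from a Haar codebook of rate $\frac12\sum_iw_i\log(\bar v/v_i)+\varepsilon$. Steps 1 and 2 together have rate $\frac12\sum_iw_i\log(1/v_i)+\varepsilon$.

The relay forwards the indices from steps 1 and 2. It splits $OY$ into blocks $Y_i$. These are Gaussian with variance $\eta$ and independent of all the encoder's variables. It applies a $(p_i+\eta,\theta)$-quantizer to $S_i=q_i+Y_i$ and sends the index of the result $z_i$. The total rates are as claimed, up to $\varepsilon$.

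The decoder outputs $Z=q_0+O^{\mathsf T}(z_i)_i$. The error in rotated block $i$ is $(\xi_i-q_i)+(S_i-z_i)$. We have $(\xi_i-q_i)\cdot S_i/n_i\to0$. So (13), with $\chi=\xi_i-q_i$, shows that the squared error per coordinate in this block tends to $d_i+\theta$.

Since $|Z|^2/n$ is bounded, the normalized squared error is uniformly integrable. Its mean therefore tends to $\mathbb Ed+\theta$. Fix codebooks that do at least as well as the average. ∎

## 6. Proofs of Theorems 1 and 2

The quantities $\mathbb Ed$, $A$ and $B$ are linear in the profile. So the infima in both theorems are convex in the rates. They are therefore continuous, for $R_1>0$ in the case of Theorem 2. By Proposition 7, they bound $D_\Sigma$ and $D$ from below.

### Theorem 2

Take a profile with $A\le2R_1$. By Proposition 8, it suffices to arrange $e^{B-2R_2}\le\eta$ without increasing $\mathbb Ed$, $A$ or $B$.

If $R_2\ge R_1$, set $p=0$ in every atom with $d>\eta$. Then $(p+\eta)/(p+d)\le\eta/d$ in all atoms. Hence $B\le A+\log\eta\le2R_2+\log\eta$.

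Otherwise $\eta e^{2R_2}\ge1-e^{-2R_1}+\eta$. If $e^B>1-\mathbb Ed+\eta$, replace the profile by the single atom $(1-\mathbb Ed,\mathbb Ed)$. This lowers $B$ and, by Jensen's inequality, does not increase $A$. Since $\mathbb Ed\ge e^{-A}$, we now have $e^B\le1-e^{-2R_1}+\eta$, as required. ∎

### Theorem 1 when $e^{-R}\ge2\eta$

The single atom $(0,e^{-R})$ with $\theta=\eta$ achieves $e^{-R}+\eta$.

For the converse, put $\eta'=e^{-R}/2\ge\eta$. A relay whose source has variance $\eta'$ can use private randomness to split it into independent parts of variances $\eta$ and $\eta'-\eta$, and ignore the second part. The randomness can then be fixed. Hence

$$D_\Sigma(R;\eta')\le D_\Sigma(R;\eta)+\eta'-\eta.$$

For variance $\eta'$, put $z=d/\eta'$ and use $e^u\ge\eta'(1+u-\log\eta')$. Every profile satisfies

$$\mathbb Ed+e^{A+B-2R}\ge\eta'\Big(1+2\log2+\mathbb E\min\{z-\log z,\ z-2\log z\}\Big)\ge3\eta'.$$

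Thus $D_\Sigma(R;\eta)\ge2\eta'+\eta=e^{-R}+\eta$.

### Theorem 1 when $e^{-R}<2\eta$

For a profile put $\theta=e^{A+B-2R}$. If $\theta\le\eta$, Proposition 8 achieves $\mathbb Ed+\theta$ at sum rate $R$. Otherwise make the following continuous moves in order, stopping as soon as $\theta=\eta$. None of them increases the objective $\mathbb Ed+\theta$.

1. In each atom with $d<\eta$, raise $d$ with $p+d$ fixed, until $d=\eta$ or $p=0$. The derivative per unit weight is $1-\theta/d-\theta/(p+\eta)<0$.
2. In each atom with $d\ge\eta$, lower $p$ to $0$. This does not increase $B$.
3. Now $p=0$ in all atoms. Move all values of $d$ linearly to their mean. By concavity of the logarithm, $A+B$ does not increase.
4. Now $\theta=\eta e^{-2R}/d^2$. Raise $d$ to $e^{-R}$, where $\theta=\eta$. The derivative is $1-2\theta/d<0$, because $d<2\eta$.

So Proposition 8 always applies to a profile that is no worse than the original one.

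### Comparison with recompression

Let $\eta\ge1$. Then

$$D_{\rm rec}(R)=\min_{0<d\le1}\Big[d+e^{-2R}\,\frac{1-d+\eta}d\Big].$$

Let $d_*$ be the minimizer, and set

$$p_*=1-d_*,\quad\theta=e^{-2R}\frac{p_*+\eta}{d_*},\quad\lambda=1,\quad\alpha=1+\frac1{d_*},\quad k=\alpha-\frac1\theta.$$

Then $d(p_*)=d_*$. The first-order condition for $d_*$ gives $k\ge\psi'(p_*)\ge0$, with $k=\psi'(p_*)$ whenever $e^{2R}\ge1+\eta$. Define

$$F(p,d)=\frac d\theta+\log\frac{p+\eta}{d(p+d)}+k(p+d),$$

so that $\min_dF(p,d)=kp-\psi(p)$. The tangent bound for the exponential, together with $\mathbb E(p+d)\le1$, gives

$$\mathbb Ed+e^{A+B-2R}\ge D_{\rm rec}(R)+\theta\big(\mathbb EF-F(p_*,d_*)\big).\tag{14}$$

Suppose $\eta\ge\sqrt2$. Since $d(p)\le2/\alpha\le1$, we have $(p+d)^2+d^2\le(p+\eta)^2$. By (11), $\psi$ is concave. So $(p_*,d_*)$ minimizes $F$, and (14) gives $D_\Sigma=D_{\rm rec}$.

Suppose $1\le\eta<\sqrt2$ and $e^{2R}=1+\eta$. Then $(p_*,d_*)=(0,1)$, $k=\psi'(0)$ and $\psi''(0)=\eta^{-2}-\frac12>0$. So some $(p_1,d_1)$ has $F(p_1,d_1)<F(0,1)$. Give it a small weight $\varepsilon$. Put the remaining weight on $(0,d_0)$, with $d_0=1+O(\varepsilon)$ chosen so that $\mathbb E(p+d)=1$.

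For this profile, (14) is an equality up to $O(\varepsilon^2)$. Also $\partial_dF(0,1)=0$. The objective is therefore

$$D_{\rm rec}(R)+\theta\varepsilon\big(F(p_1,d_1)-F(0,1)\big)+O(\varepsilon^2),$$

which is less than $D_{\rm rec}(R)$ for small $\varepsilon$. ∎

## 7. Proof of Theorem 3

**Achievability.** We use recompression, as in [1, 2]. Node $v$ adds its source to its children's codewords and applies a $(V_v,d_v)$-quantizer. Vectors from disjoint subtrees are independent and isotropic. By induction using (13), the error accumulated in a subtree is asymptotically orthogonal to its codeword, and the squared errors add. The distortion tends to $\sum_vd_v$.

**Converse.** Let $M_v$ be the message of $v$. Define

$$S_v=Y_v+\sum_{c\to v}\hat S_c,\qquad\hat S_v=\mathbb E[S_v|M_v],\qquad W_v=S_v-\hat S_v.$$

By independence of disjoint subtrees, $\hat S_v$ is the conditional mean of the subtree's sum given $M_v$. Put $\Delta_v=\|\hat S_v\|^2-(V_v-d_v)$. The distortion of the best estimate at the root is

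$$\sum_v\eta_v-\sum_{c\to\rm root}\|\hat S_c\|^2=\sum_vd_v-\sum_{c\to\rm root}\Delta_c.$$

Let $e_v=K_{V_v}(S_v)$ and $k_v=K_{d_v}(W_v|M_v)$. The rate constraint $L(S_v)-L(S_v|M_v)\le2R_v$ is equivalent to

$$\|W_v\|^2\ge e^{-2R_v}\|S_v\|^2+d_v(k_v-e_v).$$

Since $\|S_v\|^2=V_v+\sum_{c\to v}\Delta_c$, this gives

$$\Delta_v\le(1-e^{-2R_v})\sum_{c\to v}\Delta_c+d_v(e_v-k_v).$$

Iterating down the tree, we get

$$\sum_{c\to\rm root}\Delta_c\le\sum_vg_vd_v(e_v-k_v).\tag{15}$$

For each $c$ whose parent is not the root, set

$$\lambda_c=\frac{g_cd_c}{\sum_{a\succ c}g_ad_a},\qquad t_c=d_c(1+1/\lambda_c).$$

Condition (1) says that $\sum_{c\to u}t_c\le\eta_u$. So $S_u$ has the law of the sum of the independent vectors $\hat S_c+\sqrt{t_c}\,G_c$ and a further independent Gaussian vector. Data processing and Theorem 5 give

$$e_u\le\sum_{c\to u}K_{V_c-d_c+t_c}(\hat S_c+\sqrt{t_c}\,G_c)\le\sum_{c\to u}(e_c+\lambda_ck_c).$$

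Thus $e_u\le\sum_{c:\,u\succ c}\lambda_ck_c$. By the choice of $\lambda_c$, we get $\sum_ug_ud_ue_u\le\sum_cg_cd_ck_c$. So the right side of (15) is nonpositive. ∎

## 8. Proof of Theorem 4

**Converse.** The bounds $D_1\ge(1-\rho^2)e^{-2R_1}$ and $D_2\ge e^{-2R_2}$ are the usual cut-set bounds.

For the remaining bound, write $Y=\rho X+N$. Applying (C) with $U=\rho X$ gives

$$e^{-\frac2n[I(Y;M)+I(X;J|M)]}\ge\rho^2e^{-\frac2n[I(X;M)+I(Y;J|M)]}+1-\rho^2.$$

(For $\rho=0$, both sides equal $1$.) As in the converse of [3], we use that $J$ is a function of $(M,Y)$. Since $M$ is also a function of $X$,

$$I(X;M)+I(Y;J|M)=H(J)+H(M|J),$$

$$I(Y;M)+I(X;J|M)=I(X;J)+H(M|J)-H(M|Y).$$

Substituting, we find

$$D_2\ge e^{-\frac2nI(X;J)}\ge e^{-\frac2nH(M|Y)}\Big(\rho^2e^{-\frac2nH(J)}+(1-\rho^2)e^{\frac2nH(M|J)}\Big)\ge e^{-2R_1}(\rho^2e^{-2R_2}+1-\rho^2).$$

**Achievability.** We use the Gaussian forwarding scheme of [1, Sections III and V-A]. Let $U$ be $X$ plus independent Gaussian noise, with $I(X;U|Y)=R_1$. The relay recovers $U$ by Wyner–Ziv coding and attains $D_1=(1-\rho^2)e^{-2R_1}$. Put

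$$d=\operatorname{Var}(X|U)=\frac{1-\rho^2}{e^{2R_1}-\rho^2}.$$

If $e^{-2R_2}\le d$, the relay forwards $U$ at rate $\frac12\log(1/d)$. It spends the remaining rate on $\mathbb E[X|U,Y]-\mathbb E[X|U]$, which has variance $d-D_1$. This gives

$$D_2=D_1+(d-D_1)\frac{e^{-2R_2}}d=e^{-2R_1}(1-\rho^2+\rho^2e^{-2R_2}).$$

Otherwise $U$ is sent in two layers. The first is a noisier version $U'$ of $U$ with $I(X;U')=R_2$. The relay decodes both layers and forwards $U'$, which gives $D_2=e^{-2R_2}$. ∎
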